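\documentclass[11pt]{article}
\usepackage{fullpage,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tA}{\mathsf{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large\bf Optimal Paths in Large Deviations of Reflected Brownian Motion:\\[3pt]
A Complete Solution in the Octant and an Obstruction in Dimension Four}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the large deviations variational problem for semimartingale reflected Brownian motion (SRBM) in $\R^3_+$, for all data that give a positive recurrent process. Either every point is reached by an optimal path with at most seven segments, or every point is reached by a self-similar boundary spiral followed by at most one segment. This yields an explicit formula for the rate function, involving square roots and one system of three quadratic equations. We then show that no such solution exists in higher dimensions. For an open set of stable data in $\R^4_+$, there are unique optimal paths with arbitrarily large finite numbers of segments, and the rate function is not semialgebraic, or even definable in an o-minimal structure.
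\end{abstract}

\section{Introduction and Main Results}

An SRBM in the orthant $\R^d_+$ approximates a queueing network in heavy traffic. Its stationary distribution is rarely known, and one studies the tail through a variational problem. The value $I(v)$ of this problem is the least cost of driving the reflected process from the origin to $v$. Two questions arise: what do the optimal paths look like, and can $I$ be computed exactly?

In the quadrant both were answered by Avram, Dai and Hasenbein \cite{adh}; see also \cite{hh,dm}. There, two segments always suffice, and at each point $I$ equals one of three explicit functions. The octant has resisted a similar treatment. Dupuis and Ramanan \cite{dr} found an optimal path with five segments. El Kharroubi et al.\ \cite{ek} computed the costs of several types of path and observed that a spiral can beat a simpler path. Liang and Hasenbein \cite{lh} proved that a spiral with infinitely many segments can be optimal. They classified the optimal paths for rotationally symmetric data with identity covariance, under further conditions on the reflection matrix, and asked whether such results extend beyond the symmetric case. Farlow \cite{far} characterized $I$ by a partial differential equation. Leder, Liu and Wang \cite{llw} record the problem as open in dimensions three and higher.

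We solve the problem in the octant with no assumption other than stability. A \emph{classic spiral} is a path from the origin along the boundary of the octant which meets the three axes in a fixed cyclic order, is straight between consecutive axes, and is mapped into itself by a dilation of ratio less than one. It may be stopped at any of its points.

\begin{theorem}\label{thm:paths}
Let $(\theta,\Gamma,R)$ be the data of a positive recurrent SRBM in $\R^3_+$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item Every point has an optimal path with at most seven segments.
\item No boundary point other than the origin has an optimal path with finitely many segments. The dilates of one classic spiral give optimal paths to all these points, and $I$ agrees with a linear function on the boundary. Every interior point has an optimal path consisting of such a spiral, possibly empty, and one further segment.
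\end{enumerate}
\end{theorem}

The classification leads to a formula, stated in full as Theorem \ref{thm:formula}. Its form is as follows.

\begin{theorem}\label{thm:rate}
Under the same hypothesis, $I$ is semialgebraic. At each point it equals one of at most $22$ functions $\ell(v)+\sqrt{Q(v)}$, with $\ell$ linear and $Q$ a quadratic form. Their coefficients are obtained from the data by arithmetic operations, square roots and, in case (b), the solution of three quadratic equations in three unknowns.
\end{theorem}

One might expect higher dimensions to need only a longer list of path types. This is false already for $d=4$.

\begin{theorem}\label{thm:four}
There is a nonempty open set of stable data in dimension four with the following property. There is an affine function $g$ such that $I(1,0,0,h)\ge g(h)$ for all $h\ge0$, with equality exactly on a strictly increasing bounded sequence $h_0,h_1,\dots$ and at its limit. The optimal path to $(1,0,0,h_n)$ is unique, up to waiting at the origin, and has $3n+1$ segments. In particular, $I$ is not definable in any o-minimal structure.
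\end{theorem}

A subset of the line definable in an o-minimal structure is a finite union of points and intervals. By \cite{dmm}, Theorem \ref{thm:four} therefore excludes every finite formula built from algebraic operations, $\exp$, $\log$, case distinctions, and optimization over finitely many real variables. Adding independent coordinates gives examples for every $d>4$. Thus \emph{the variational problem has such a formula for all stable data if and only if $d\le3$}.

The convexity, scaling and merging principles that we use are from \cite{adh}. Splicing an optimal path with a scaled copy of itself, and translating a segment within a face, are devices of \cite{lh}, where they are combined with rotations. The description by an ellipsoid and planes follows the planar picture in \cite{dm}. In place of symmetry we use two arguments. The first treats the lengths of the segments as the variables of a linear program, which bounds the number of segments between visits to the axes. The second uses the planarity of the radial projection of the octant.

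Sections \ref{sec:vp} and \ref{sec:back} give the definitions and background, and Section \ref{sec:prelim} gives local properties of optimal paths. Theorem \ref{thm:paths} is proved in Sections \ref{sec:chains} and \ref{sec:class}, Theorem \ref{thm:rate} in Section \ref{sec:rate}, and Theorem \ref{thm:four} in Section \ref{sec:four}.

\section{The Variational Problem}\label{sec:vp}

The data are a vector $\theta\in\R^d$, a symmetric positive definite matrix $\Gamma$, and a matrix $R$ with columns $R_i$. We always assume that $R$ is \emph{completely-$\mathcal S$}: every principal submatrix maps some positive vector to a positive vector. Scaling the columns, we take $R_{ii}=1$. We write $p\cdot w$ for the Euclidean product, and set $\langle v,w\rangle=v\cdot\Gamma^{-1}w$ and $\|v\|^2=\langle v,v\rangle$.

Let $S=\R^d_+$, $F_i=\{v\in S:v_i=0\}$ and $K(v)=\{i:v_i=0\}$. Rays never include the origin, and \emph{axis $j$} is the ray through the unit vector $e_j$.

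\begin{definition}
A \emph{triple} on $[0,T]$ consists of continuous paths $(x,y,z)$ such that $x$ is absolutely continuous with $\dot x\in L^2$, $z=x+Ry$ takes values in $S$, and each $y_i$ starts at $0$, is nondecreasing, and increases only when $z_i=0$. It leads from $z(0)$ to $z(T)$, and its \emph{cost} is
\[
\frac12\int_0^T\|\dot x(t)-\theta\|^2\,dt .
\]
Let $I(v)$ be the infimum of the costs of all triples, of any duration, from $0$ to $v$. If a triple attains it, then $z$ is an \emph{optimal path}.
\end{definition}

On each interval, the oscillations of $y$ and $z$ are at most a constant, depending on $R$, times that of $x$ \cite{bek}. Hence $y$ and $z$ are absolutely continuous, and $|\dot y|+|\dot z|\le C|\dot x|$ almost everywhere. We do not assume that $x$ determines $y$ and $z$.

\section{SRBM and Stability Background}\label{sec:back}

An SRBM with data $(\theta,\Gamma,R)$ is the process $z$ obtained when $x$ is a Brownian motion with drift $\theta$ and covariance $\Gamma$. It exists and is unique in law \cite{tw}. For the classes of reflection matrices treated by Majewski \cite{maj} and by Dupuis and Ramanan \cite{dr}, its stationary distribution satisfies a large deviations principle with rate function $I$. For those classes, Theorem \ref{thm:rate} gives the exponential decay rates in three dimensions. Our arguments concern $I$ itself and do not use this principle.

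A \emph{fluid path} is a triple on $[0,\infty)$ with $\dot x=\theta$. The data are \emph{stable} if $z(t)\to0$ along every fluid path. Stability implies positive recurrence \cite{dw}, and for $d=3$ the two are equivalent \cite{bdh}. We need the following consequences of stability, proved in the Appendix.

\begin{lemma}\label{lem:stable}
Stable data form an open set. For stable data, $\theta\ne0$ and the following hold.
\begin{enumerate}[(a)]
\item $I(v)\ge\delta|v|$, with $\delta>0$ locally uniform in the data.
\item Every point has an optimal path.
\item A triple of positive duration and zero cost with $z(0)=z(T)$ has $z\equiv0$.
\end{enumerate}
\end{lemma}

\section{Optimal Path Preliminaries}\label{sec:prelim}

In any dimension, define
\[
H(p)=\theta\cdot p+\tfrac12\,p\cdot\Gamma p,\qquad u(p)=\theta+\Gamma p,\qquad E=\{p:H(p)\le0\}.
\]
The ellipsoid $E$ equals $\{p:\|u(p)\|\le\|\theta\|\}$, and its support function is
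\[
\sigma(w)=\max_{p\in E}\,p\cdot w=\|\theta\|\,\|w\|-\langle\theta,w\rangle .
\]
From here through Section \ref{sec:rate}, $d=3$ and the data are stable.

An affine triple from $a$ to $b$ is determined by its duration $\tau$ and by $\eta=y(\tau)$, which may be any nonnegative vector supported on $K=K(a)\cap K(b)$. With $\xi=b-a-R\eta$, its cost is $\|\xi-\tau\theta\|^2/(2\tau)$. The infimum over $\tau$ is $\sigma(\xi)$. It is attained only when $\xi\ne0$ and $\tau=\|\xi\|/\|\theta\|$. By the minimax theorem, the infimum over $\eta$ as well is $\sigma_K(b-a)$, where
\begin{equation}\label{eq:sigmaK}
\sigma_K(w)=\max\{p\cdot w:\ p\in E,\ p\cdot R_i\le0\text{ for }i\in K\}.
\end{equation}
Segment costs of this kind are computed in \cite{ek}. We say that the segment $[a,b]$, $a\neq b$, has type $\tD$ (direct) if $K=\emptyset$, type $\tF_i$ if $K=\{i\}$, and type $\tA$ (axis) if $|K|=2$. We write $\tF$ when the face is not specified.

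Every triple from $a$ to $b$ costs at least $I(b)-I(a)$. Call it \emph{tight} if equality holds. Restrictions and concatenations of tight triples are tight, and a tight triple from the origin is optimal. The dilation $\lambda(x,y,z)(\cdot/\lambda)$ multiplies cost by $\lambda$. Hence $I$ is positively homogeneous and dilates of tight triples are tight. A segment is \emph{tight} if it is traced by an affine tight triple. No tight segment ends at the origin, by Lemma \ref{lem:stable}(a).

\begin{lemma}[Straightening]\label{lem:straight}
Consider a tight triple from $a$ to $b$ with positive duration and $z\not\equiv0$. Suppose that $K\subset K(a)\cap K(b)$ and that $y_i\equiv0$ for $i\notin K$. Then $a\ne b$ and $[a,b]$ is tight. Moreover:
\begin{enumerate}[(a)]
\item if $|K|\le1$, the triple is affine;
\item if $a$ and $b$ lie on one ray, then $[0,b]$ is tight.
\end{enumerate}
\end{lemma}

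\begin{proof}
If $a=b$, the cost is zero, contrary to Lemma \ref{lem:stable}(c). The linear interpolation of $(x,y,z)$ between its endpoints is a triple. By strict convexity it is strictly cheaper unless $x$ is affine. Thus $x$ is affine and the interpolation is tight.

Part (a) is clear for $K=\emptyset$. If $K=\{i\}$, then $z_i$ is the one-dimensional reflection of the linear function $x_i$. Since $z_i$ ends at $0$, we have $y_i=-x_i$.

For (b), write $a=\lambda b$. The cost $(1-\lambda)I(b)$ is nonnegative, so $\lambda<1$. Translate the affine triple to start at $0$ and dilate it by $1/(1-\lambda)$. It then reaches $b$ at cost $I(b)$.
\end{proof}

For each tight segment fix an affine tight triple, and call $p=\Gamma^{-1}(\dot x-\theta)$ its \emph{momentum}. Define
\[
C_i=\{p\in\partial E:\ p\cdot R_i=0,\ u_i(p)<0\},\qquad
\beta_i(p)=u(p)-u_i(p)R_i,\qquad
M_ip=p-\frac{2u_i(p)}{\Gamma_{ii}}\,e_i .
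\]
The vector $\beta_i(p)$ is the velocity along $F_i$ produced by $\dot x=u(p)$. For $p\in\partial E$, the line $p+\R e_i$ meets $\partial E$ exactly at $p$ and $M_ip$. Also $u(M_ip)=m_iu(p)$, where $m_iw=w-2w_i\Gamma e_i/\Gamma_{ii}$ is the $\langle\cdot,\cdot\rangle$-orthogonal reflection in the plane $\{w_i=0\}$.

\begin{lemma}[Momenta]\label{lem:mom}
Let $p$ be the momentum of a tight segment.
\begin{enumerate}[(a)]
\item We have $p\in\partial E$, $p\cdot R_i=0$ whenever $\eta_i>0$, and $I(v)=p\cdot v$ for all $v$ on the segment.
\item Suppose the segment has type $\tF_i$ and is preceded or followed by a tight segment of type $\tD$, the common endpoint $a$ having $K(a)=\{i\}$. Then $p\in C_i$. The $\tD$ segment has momentum $p$ if it comes first, and $M_ip$ if it comes second.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Optimality in $\tau$ gives $\xi\ne0$ and $p=\nabla\sigma(\xi)\in\partial E$. Optimality in $\eta$ gives the second claim. So the cost of the segment $[a,b]$ is $p\cdot\xi=p\cdot(b-a)$. Moving its initial point to $\lambda a$ shows that
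\[
I(b)\le\lambda I(a)+\sigma(\xi-(\lambda-1)a),
\]
with equality at $\lambda=1$. Differentiation gives $I(a)=p\cdot a$. Tightness extends this along the segment.

(b) We have $\eta_i>0$, since otherwise Lemma \ref{lem:straight}(a) with $K=\emptyset$ would make the two segments parts of one straight segment. Hence $p\in C_i$. Let $p'$ be the other momentum. Moving $a$ by a small vector $w$ with $w_i=0$ cannot lower the cost, so $(p-p')\cdot w=0$. Thus $p'\in\{p,M_ip\}$. Finally, $u_i(p')$ is negative if the $\tD$ segment comes first, and positive otherwise.
\end{proof}

\section{Reduced Chains}\label{sec:chains}

A \emph{chain} is a nonempty finite sequence of tight segments, each starting where the previous one ends. A point is \emph{accessible} if a chain leads to it from the origin. Equivalently, it is nonzero and has an optimal path with finitely many segments. Accessibility depends only on the ray through the point. Let $\Sigma$ be the union of the three axes and the origin.

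\begin{lemma}\label{lem:finite}
Every $v\in S\setminus\{0\}$ is the end of a chain which starts in $\Sigma$.
\end{lemma}

\begin{proof}
Take an optimal path to $v$ on $[0,T]$. Suppose first that $z(t)\in\Sigma$ for times $t<T$ arbitrarily near $T$. Then $v$ lies on an axis $j$, and for one such $t$ we have $z_j>0$ on $[t,T]$. Lemma \ref{lem:straight} shows that $[z(t),v]$ is tight.

Otherwise there is $t_0<T$ such that $z(t_0)\in\Sigma$ and $z$ avoids $\Sigma$ on $(t_0,T)$. Each time in $(t_0,T)$ is interior to a compact interval on which $z$ meets at most one face $F_i$. By Lemma \ref{lem:straight}(a), on this interval $z$ is affine before its first visit to $F_i$, between its first and last visits, and after its last visit. An isolated visit is impossible, because $z$ would then be affine across it. So on $(t_0,T)$ the path is a locally finite sequence of tight segments, alternately of types $\tD$ and $\tF$.

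It remains to show that this sequence is finite. This is an instance of the finiteness of orbits of foldings \cite[Theorem 2.1]{abd}, and we give the short argument. By Lemma \ref{lem:mom}(b), the momenta of successive $\tD$ segments satisfy
\[
p^{k+1}=M_{i_k}p^k=p^k+\mu_ke_{i_k},\qquad \mu_k>0 .
\]
If the sequence is infinite in either direction, then in that direction it is monotone and bounded, so it has a limit $p^*$. Every index $i$ occurring infinitely often there satisfies $M_ip^*=p^*$. Since the $m_i$ are isometries, $\|u(p^k)-u(p^*)\|$ is eventually constant, and hence eventually zero. This contradicts $\mu_k>0$.
\end{proof}

If all three axes are accessible, Lemma \ref{lem:finite} shows that every nonzero point is accessible. An inaccessible axis, on the other hand, is the end of a chain from an inaccessible axis. Tracing such chains backwards, and dilating them to fit, we eventually repeat an axis. This gives a \emph{loop}: a chain from an inaccessible axis to itself.

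\begin{definition}
Consider either the class of chains from $0$ to a given accessible point, or the class of loops ending at a given point. A member of the class is \emph{reduced} if it has the fewest segments and, subject to this, the most vertices in $\Sigma$. Its vertices in $\Sigma$ cut it into \emph{legs}.
\end{definition}

Project $S\setminus\{0\}$ radially onto the triangle with corners $e_1,e_2,e_3$. Call a $\tD$ segment a \emph{cevian} if one end lies on an axis $j$ and the other lies on $\partial S$. That other end is then in the relative interior of the opposite face $F_j$.

\begin{lemma}\label{lem:basic}
A reduced chain has the following properties.
\begin{enumerate}[(a)]
\item No two vertices lie on one ray, except the two ends of a loop. Only a segment starting at the origin can have type $\tA$.
\item Consecutive segments do not both have type $\tD$, or both have the same type $\tF_i$.
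\item There is at most one cevian.
\item If the chain starts at the origin, no ray meets two nonadjacent segments.
\end{enumerate}
\end{lemma}

\begin{proof}
If a chain meets a ray twice, we may delete the part between the two points and dilate the preceding part to close the gap. In the situations excluded by (d) and by the first claim of (a), this shortens the chain within its class. A loop with one segment is excluded by Lemma \ref{lem:straight}(b), and the rest of (a) follows. Part (b) follows from Lemma \ref{lem:straight}.

For (c), suppose there are cevians at two different axes. Their projections cross inside the triangle, so after a dilation the segments themselves share an interior point. Follow the first segment up to that point and the second from there. This is a tight triple with $y\equiv0$ and a corner, contrary to Lemma \ref{lem:straight}(a). Two cevians at the same axis are consecutive by (a), after a dilation if they are the ends of a loop. They too form a tight triple with $y\equiv0$ and a corner.
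\end{proof}

The next lemma is the main step. Lengthening a segment while keeping its direction changes the cost linearly, and we exploit this as one does to find a basic solution of a linear program.

\begin{lemma}[Sliding]\label{lem:slide}
In a reduced chain, a leg starting at the origin has one of the forms
\[
\tA,\quad \tD,\quad \tF,\quad \tF\tD,\quad \tF\tD\tF,\quad \tF\tD\tF\tD ,
\]
and a leg starting on an axis has one of the forms
\[
\tD,\quad \tF,\quad \tF\tD,\quad \tD\tF,\quad \tD\tF\tD .
\]
\end{lemma}

\begin{proof}
Let $b_0,\dots,b_n$ be the vertices of a leg not of the form $\tA$. Its inner vertices are outside $\Sigma$, so by Lemma \ref{lem:basic} the types $\tD$ and $\tF$ alternate. Let $r$ be the number of $\tF$ segments which are neither first nor last. Put $w_0=b_0$, $w_k=b_k-b_{k-1}$, and
\[
b_k(\lambda)=\lambda_0w_0+\dots+\lambda_kw_k .
\]
The variable $\lambda_0$ is omitted if $b_0=0$. Impose the following $3+r$ linear equations:
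\begin{equation}\label{eq:slide}
b_n(\lambda)=b_n,\qquad
(b_{k-1}(\lambda))_i=0\quad\text{if $1<k<n$ and segment $k$ has type $\tF_i$}.
\end{equation}
For every solution, both ends of every $\tF_i$ segment still have $i$th coordinate zero. For the first segment this holds because $w_0$ and $w_1$ do, and for the last because $b_n$ and $w_n$ do.

Let $P$ be the polyhedron of solutions $\lambda\ge0$ with every $b_k(\lambda)\in S$. Each inner vertex $b_k$ has exactly one zero coordinate, and that coordinate stays zero. Thus $P$ contains all solutions near $\mathbf 1=(1,\dots,1)$. For $\lambda\in P$, run the affine triple of segment $k$ for $\lambda_k$ times its original duration. This gives a triple from $\lambda_0b_0$ to $b_n$. If $s_k$ is the original cost of segment $k$, then
\[
\lambda_0I(b_0)+\sum_{k=1}^n\lambda_ks_k\ \ge\ I(b_n)\qquad(\lambda\in P).
\]
The left side is linear, and equality holds at the relative interior point $\mathbf 1$. So equality holds throughout $P$, and all these triples are tight.

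Suppose that \eqref{eq:slide} has a solution other than $\mathbf 1$. Since $P$ contains no line, it has a relative boundary point $\lambda$. At this point either some $\lambda_k$ vanishes or some inner vertex $b_k(\lambda)$ lies in $\Sigma$. Use this new leg, dilate the preceding legs by $\lambda_0$, and delete degenerate segments. The result has fewer segments, or equally many segments and more vertices in $\Sigma$.

This contradicts reducedness, provided that the result stays in the class. For chains from the origin it does. For loops there are two cases to exclude. If $\lambda_0=0$, the end of the loop is accessible, which is false. If no segment remains, then the leg is the whole loop and every $b_k(\lambda)$ equals $b_n$. In that case every face used by the loop contains $b_n$, and Lemma \ref{lem:straight}(b) again makes $b_n$ accessible.

Hence there are no more unknowns than equations. That is, $n\le3+r$ if $b_0=0$, and $n\le2+r$ otherwise. A $\tD$ segment from the origin ends in the interior of $S$, so it must end the chain. The alternating words allowed by these conditions are those listed.
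\end{proof}

\section{Polygons and Spirals}\label{sec:class}

We first record what Lemma \ref{lem:slide} says about a leg that starts and ends on axes. It cannot be a single $\tD$ segment, since any two axes share a face. It cannot be $\tD\tF\tD$, which would contain two cevians. So it joins two different axes $j$ and $k$, and there are two possibilities:
\begin{enumerate}[(i)]
\item it is one segment of type $\tF_l$, where $l$ is the third index;
\item it consists of a cevian and one segment of type $\tF_j$ or $\tF_k$.
\end{enumerate}

\begin{proposition}[Only Classic Spirals]\label{prop:loop}
A reduced loop has three segments, one across each face. On the segment in $F_k$, the regulator $y_k$ increases.
\end{proposition}

\begin{proof}
Every axis $k$ visited by the loop is inaccessible, since a chain leads from it to the end of the loop. By dilating and concatenating, we can restart the loop on axis $k$. Lemma \ref{lem:straight}(b) then shows that $y_k$ must increase somewhere. In particular, the loop has a segment of type $\tF_k$.

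By Lemma \ref{lem:basic}(a) there are two or three legs. Suppose there are two, joining axes $j$ and $k$. Both $\tF_j$ and $\tF_k$ must occur, so both legs contain a cevian, contrary to Lemma \ref{lem:basic}(c). Hence there are three legs, and all three faces occur. If the leg joining $j$ and $k$ contained a cevian, the other two would be single segments of types $\tF_j$ and $\tF_k$, and $\tF_l$ would be missing. So all three legs are of form (i).
\end{proof}

\begin{proposition}\label{prop:seven}
A reduced chain from the origin has at most seven segments.
\end{proposition}

\begin{proof}
Let $m\le3$ be the number of vertices on axes, not counting the final vertex. If $m=0$, there are at most four segments. Otherwise, apart from cevians, the first leg has at most three segments, each of the $m-1$ middle legs has one, and the last leg has at most two. There is at most one cevian, so the total is at most $m+5\le8$.

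Suppose it is eight. Then all three axes are visited, the chain begins with a leg $\tF\tD\tF$ or $\tF\tD\tF\tD$, and there is a cevian, say at axis $j$. Its projection cuts the triangle into two sides, each containing one of the other corners. By Lemma \ref{lem:basic}(d), the projections of nonadjacent segments avoid it. The adjacent segments run along edges of the triangle, and each touches it only at the shared endpoint. So the part of the chain before the cevian stays on one side, and the part after it stays on one side.

Both other corners are visited, so one of them, say $e_k$, is visited before the cevian. Up to that visit the chain stays on the side of $e_k$, and so uses only the two faces containing axis $k$. By Lemma \ref{lem:straight}, this initial part can be replaced by one segment. It has at least three segments, which contradicts reducedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
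If all axes are accessible, then so is every nonzero point, and Proposition \ref{prop:seven} gives (a).

Otherwise there is a reduced loop, from $\kappa e_j$ to $e_j$ say. Its cost is $(1-\kappa)I(e_j)$, so $\kappa<1$ by Lemma \ref{lem:stable}. Concatenate its dilates by $\dots,\kappa^2,\kappa,1$. The durations are summable and the velocities are bounded, so we obtain a triple from the origin to $e_j$. Its cost telescopes to $I(e_j)$. By Proposition \ref{prop:loop} it is a classic spiral.

This spiral meets every ray in $\partial S$, so its dilates give optimal paths to all boundary points. If one of these points were accessible, following the spiral from it would make axis $j$ accessible. By Lemma \ref{lem:mom}(a) and homogeneity, $I$ is linear on each face, so $I(v)=\sum_iv_iI(e_i)$ on $\partial S$. Finally, an optimal path to an interior point is straight after its last visit to $\partial S$, and the part before that visit can be replaced by a spiral. This gives (b).
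\end{proof}

\section{The Rate Function in the Octant}\label{sec:rate}

We now turn the list in Lemma \ref{lem:slide} into a formula. Let $c\in\R^3$ be a vector of trial values for $I(e_1),I(e_2),I(e_3)$.

\begin{definition}
A pair $(a,p)\in S\times\partial E$ is a \emph{source} if one of the following holds:
\begin{enumerate}[(S1)]
\item $a=0$;
\item $a=t\beta_i(\tilde p)$ and $p=M_i\tilde p$, for some $i$, $t\ge0$ and $\tilde p\in C_i$;
\item $a=te_j$ and $p_j=c_j$, for some $j$ and $t\ge0$.
\end{enumerate}
The source reaches $v\in S$ \emph{directly}, with value $p\cdot v$, if $v\in a+\R_+u(p)$. It reaches $v$ \emph{via $F_k$}, with value $(M_kp)\cdot v$, if $p\in C_k$ and there are $a',a''\in F_k$ with
\[
a'\in a+\R_+u(p),\qquad a''\in a'+\R_+\beta_k(p),\qquad v\in a''+\R_+u(M_kp).
\]
Let $\Phi(c;v)$ be the infimum of the values with which $v$ is reached.
\end{definition}

\begin{definition}
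For $\gamma\in\R^3$ put $p^k=\gamma-(\gamma\cdot R_k)e_k$, so that $p^k\cdot R_k=0$. A \emph{spiral root} is a solution $\gamma>0$ of the three quadratic equations
\begin{equation}\label{eq:root}
H(p^1)=H(p^2)=H(p^3)=0
\end{equation}
which satisfies two sign conditions. First, $u_k(p^k)<0$ for each $k$. Second, for one of the two cyclic orders, $\beta_k(p^k)$ has negative $i$th and positive $j$th coordinate whenever $(i,j,k)$ is in that order.
\end{definition}

Let $c^0_j$ be the infimum of the axis cost $\sigma_{K(e_j)}(e_j)$ and the coordinates $\gamma_j$ of all spiral roots. Then set
\[
c^{n+1}_j=\min\{c^n_j,\ \Phi(c^n;e_j)\},\qquad n=0,1,2.
\]

\begin{theorem}\label{thm:formula}
We have $I(e_j)=c^3_j$ for each $j$, and $I(v)=\Phi(c^3;v)$ for $v\in S\setminus\Sigma$. In case (b) of Theorem \ref{thm:paths}, $c^3=c^0$ is a spiral root.
\end{theorem}

\begin{proof}
\textbf{Every candidate is at least $I$.} For $p\in\partial E$, the control $\dot x=u(p)$ costs $\frac12p\cdot\Gamma p=p\cdot u(p)$ per unit time. For $p\in C_k$ this also equals $p\cdot\beta_k(p)$. So each move in the definition of $\Phi$ costs its momentum times its displacement. Replacing $p$ by $M_kp$ at a point $a\in F_k$ does not change $p\cdot a$. If $c_j\ge I(e_j)$ for all $j$, it follows that $I(a)\le p\cdot a$ at every source, and then that $I(v)\le\Phi(c;v)$.

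If $\gamma$ is a spiral root, the velocities $\beta_k(p^k)$ lead once around the boundary from $e_j$ to some point $\Lambda e_j$. The cost of this turn is positive and equals $(\Lambda-1)\gamma_j$. It is also at least $(\Lambda-1)I(e_j)$. Thus $\Lambda>1$ and $\gamma_j\ge I(e_j)$. By induction, $c^n_j\ge I(e_j)$ for all $n$.

\textbf{Some candidate equals $I$.} Consider a leg ending at $v$ and having one of the forms in Lemma \ref{lem:slide} other than $\tA$. If it starts on axis $j$, suppose that $c_j=I(e_j)$; its first momentum then has $p_j=c_j$. Lemma \ref{lem:mom} shows that $v$ is reached with value $I(v)$, as in the table below. A leg consisting of one $\tF$ segment with $\eta=0$ is counted as $\tD$.
\begin{center}
\begin{tabular}{llll}
start & form & source & $v$ is reached\\ \hline
origin & $\tD$ & (S1) & directly\\
origin & $\tF$, $\tF\tD$ & (S2) & directly\\
origin & $\tF\tD\tF$, $\tF\tD\tF\tD$ & (S2) & via a face\\
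axis & $\tD$ & (S3) & directly\\
axis & $\tF$, $\tF\tD$, $\tD\tF$, $\tD\tF\tD$ & (S3) & via a face
\end{tabular}
\end{center}
A leg of the form $\tA$ along axis $j$ gives $c^0_j=I(e_j)$.

In case (a), a reduced chain to $e_j$ has at most three legs. By induction on $n$, the vector $c^n$ is exact for the axis on which the $n$th leg ends. Hence $c^3$ is exact. The last leg of a reduced chain to $v$ then gives $\Phi(c^3;v)=I(v)$.

In case (b), Proposition \ref{prop:loop} and Lemma \ref{lem:mom}(a) show that the momentum of the spiral on $F_k$ lies in $C_k$ and has $i$th coordinate $I(e_i)$ for $i\ne k$. So $(I(e_1),I(e_2),I(e_3))$ is a spiral root, and $c^0$ is exact. After its last visit to $\Sigma$, the path of Theorem \ref{thm:paths}(b) has the form $\tF$, $\tD$ or $\tF\tD$, and the table applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The formula involves only polynomial equations, polynomial inequalities and infima over finitely many real variables. So $I$ is semialgebraic by the Tarski--Seidenberg theorem.

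Let $\Pi_k=\{p:p\cdot R_k=0\}$. The momentum of a source (S2) or (S3) lies in one of the six planes $P=M_i\Pi_i$ or $P=\{p_j=c_j\}$. Their normals are $\nu=m_iR_i$ and $\nu=e_j$, because $m_i$ is the transpose of the linear part of $M_i$. In both cases $a\in\R_+u(p)+\R\nu$; for (S2), use $a=m_ia$. If $v$ is reached directly, then $v\in\R_+u(p)+\R\nu$. If $v$ is reached via $F_k$, then $a''=m_ka''$ gives
\[
v\in\R_+u(M_kp)+\R\,m_k\nu+\R\,m_kR_k .
\]
Since $u=\nabla H$, these are the Lagrange conditions for the final momentum to attain
\begin{equation}\label{eq:section}
\max\{p\cdot v:\ p\in E\cap L\},
\end{equation}
with $L=P$ and $L=M_k(P\cap\Pi_k)$ respectively. By convexity the conditions are sufficient.

For (S2) the choice $k=i$ is impossible, since $u_i(p)>0$. A source (S1) gives $L=\R^3$ when used directly, and repeats (S2) when used via a face. So at most $1+6+15=22$ affine subspaces $L$ occur. For each, \eqref{eq:section} is the support function of a possibly degenerate ellipsoid. It has the form $\ell(v)+\sqrt{Q(v)}$, with coefficients rational in the data and $c$. The axis costs \eqref{eq:sigmaK} also have this form, with $L$ given by the active constraints. Theorem \ref{thm:formula} now gives the claim about the coefficients.
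\end{proof}

There is also a direct test for the optimality of a spiral.

\begin{proposition}\label{prop:test}
The spiral determined by a spiral root $\gamma$ is optimal if and only if
\begin{enumerate}[(i)]
\item $\gamma_j\le\sigma_{K(e_j)}(e_j)$ for each $j$, and
\item $\gamma\cdot w\le\sigma(w)$ for every $w$ such that neither $w>0$ nor $w<0$.
\end{enumerate}
Condition (ii) holds in particular when $H(\gamma)\le0$.
\end{proposition}

\begin{proof}
The spiral is optimal exactly when $I(v)=\gamma\cdot v$ on $\partial S$. The vectors in (ii) are precisely the differences of two boundary points, so both conditions are necessary. Conversely, they imply that every segment $[a,b]$ with ends in $\partial S$ costs at least $\gamma\cdot(b-a)$. For type $\tD$ this is (ii). For type $\tF_k$, use $p^k$ in \eqref{eq:sigmaK}. For type $\tA$, use (i) and $\gamma>0$. Each boundary point has an optimal path made of such segments, namely a reduced chain or a spiral. Hence $I(v)\ge\gamma\cdot v$ on $\partial S$.
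\end{proof}

For example, take the data of \cite[Section 10]{lh}: $\Gamma$ is the identity, $\theta=-(1,1,1)$, and the columns of $R$ are the cyclic shifts of $R_1=(1,\frac32,0)$. Then $\gamma=\frac4{17}(1,1,1)$ is a spiral root, with $p^2=\frac1{17}(4,-6,4)$ and $\beta_2(p^2)=\frac1{34}(-26,0,43)$. Since $p^2\cdot R_1<0$ and $H(\gamma)<0$, the test holds by symmetry. So $I(e_j)=4/17\approx0.2353$, and the spiral grows by $43/26$ across each face. This slightly corrects the numerical value $0.2384$ in the arXiv version of \cite{lh}.

\section{An Obstruction in Dimension Four}\label{sec:four}

We add a fourth coordinate to the last example. It increases along the spiral, and so records how many turns have been made. We also make travel along axis $1$ cheap, but only while the fourth coordinate is zero. Let $\Gamma$ be the identity, and let
\begin{equation}\label{eq:data}
\theta=-\Big(17,\,17,\,17,\,\frac{273}4\Big),\qquad
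R=\begin{pmatrix}1&0&3/2&2/7\\ 3/2&1&0&2/7\\ 0&3/2&1&0\\ 3&3&4&1\end{pmatrix}.
\end{equation}
The matrix is nonnegative with positive diagonal, so it is completely-$\mathcal S$. We prove Theorem \ref{thm:four} for all data near \eqref{eq:data}, by a verification argument with a linear function $\gamma\cdot z$.

For any triple and almost every $t$, with $K=K(z(t))$, we have $\dot z_i=0$ for $i\in K$ and $\dot y_i=0$ for $i\notin K$. If $p$ agrees with $\gamma$ outside $K$, completing the square gives
\begin{equation}\label{eq:square}
\tfrac12\|\dot x-\theta\|^2-\gamma\cdot\dot z
=\tfrac12\|\dot x-u(p)\|^2-H(p)-\sum_{i\in K}(p\cdot R_i)\,\dot y_i .
\end{equation}
For the data \eqref{eq:data}, take $\gamma=(4,4,4,0)$. The table assigns such a vector $p$ to each of the fourteen sets $K$ not containing $\{1,2,3\}$. Here $q_i=p\cdot R_i$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcl}
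$K$ & $p$ & $H(p)$ & \\ \hline
$\emptyset$ & $(4,4,4,0)$ & $-180$ & \\
$\{4\}$ & $(4,4,4,-\frac52)$ & $-\frac{25}4$ & $q_4=-\frac3{14}$\\
$\{3,4\}$ & $(4,4,\frac{15}4,-\frac52)$ & $-\frac{95}{32}$ & $q_3=-\frac14,\ q_4=-\frac3{14}$\\
$\{1\},\{1,3\},\{1,4\},\{1,3,4\}$ & $p^1=(-6,4,4,0)$ & $0$ & $q_1=0,\ q_3=-5,\ q_4=-\frac47$\\
$\{2\},\{1,2\},\{2,4\},\{1,2,4\}$ & $p^2=(4,-6,4,0)$ & $0$ & $q_2=0,\ q_1=-5,\ q_4=-\frac47$\\
$\{3\},\{2,3\}$ & $p^3=(4,4,-6,0)$ & $0$ & $q_3=0,\ q_2=-5$\\
$\{2,3,4\}$ & $p^4=(4,3,2,-2)$ & $0$ & $q_2=q_3=q_4=0$
\end{tabular}
\end{center}
In every row the right side of \eqref{eq:square} is a sum of nonnegative terms.

Put $K_k=\{k\}$ for $k\le3$ and $K_4=\{2,3,4\}$. The corresponding principal submatrices of $R$ are invertible. So there is a unique vector $\beta^k\in u(p^k)+\operatorname{span}\{R_i:i\in K_k\}$ vanishing on $K_k$:
\begin{equation}\label{eq:betas}
\begin{aligned}
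\beta^1&=u(p^1)+23R_1=(0,\tfrac{43}2,-13,\tfrac34),\\
\beta^2&=u(p^2)+23R_2=(-13,0,\tfrac{43}2,\tfrac34),\\
\beta^3&=u(p^3)+23R_3=(\tfrac{43}2,-13,0,\tfrac{95}4),\\
\beta^4&=u(p^4)+\tfrac1{52}(310R_2+315R_3+1463R_4)=(\tfrac{33}8,0,0,0).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:persist}
All data near \eqref{eq:data} are stable. For these data, $\gamma$ and the vectors in the table can be chosen continuously so that each $p$ agrees with $\gamma$ outside $K$, and the listed values of $H$ and $q_i$ keep their signs, zeros included. The coordinates of the $\beta^k$ and the coefficients of the $R_i$ in \eqref{eq:betas} also keep their signs, and $\gamma_4<I(e_4)$.
\end{lemma}

\begin{proof}
Consider a fluid path for \eqref{eq:data}. While $(z_1,z_2,z_3)\ne0$, the table gives
\[
4(\dot z_1+\dot z_2+\dot z_3)=p\cdot\dot z\le p\cdot\theta\le-\tfrac12|p|^2<0 .
\]
So these three coordinates reach zero in finite time and stay there. After that, while $z_4>0$, we have $\dot y_1=\dot y_2=\dot y_3=34/5$ and $\dot z_4=-1/4$. Thus \eqref{eq:data} is stable. By Lemma \ref{lem:stable}, nearby data are stable, with $I(e_4)$ bounded away from zero.

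For nearby data and any $\gamma$, let $p^k(\gamma)$ be the unique vector that agrees with $\gamma$ outside $K_k$ and is orthogonal to $R_i$ for $i\in K_k$. Its differential in $\gamma$ satisfies
\[
dH(p^k)=u(p^k)\cdot dp^k=\beta^k\cdot dp^k=\beta^k\cdot d\gamma .
\]
The four vectors \eqref{eq:betas} are linearly independent. By the implicit function theorem, the four equations $H(p^k(\gamma))=0$ have a solution $\gamma$ near $(4,4,4,0)$, depending continuously on the data. In the first three rows of the table, replace the coordinates outside $K$ by those of $\gamma$. All the required equalities now hold by construction, and the strict inequalities hold by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Take data and $\gamma$ as in Lemma \ref{lem:persist}. Let $v=(1,0,0,h)$ and $g(h)=\gamma\cdot v$. Consider an optimal path to $v$, and let $t_0$ be the last time at which $z_1=z_2=z_3=0$. The cost up to $t_0$ is $z_4(t_0)I(e_4)\ge\gamma\cdot z(t_0)$, with equality only if $z(t_0)=0$. By \eqref{eq:square}, the cost after $t_0$ is at least $\gamma\cdot(v-z(t_0))$. Hence $I(v)\ge g(h)$.

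Suppose that equality holds. Then $z(t_0)=0$, and every term on the right of \eqref{eq:square} vanishes at almost every later time. The first three rows of the table are excluded because $H(p)<0$. In the row of $p^k$ we get $\dot x=u(p^k)$ and $\dot y_i=0$ for $i\notin K_k$, so $\dot z=\beta^k$. But $\dot z$ vanishes on $K$, while $\beta^k$ vanishes only on $K_k$. Therefore, at almost every time after $t_0$,
\begin{equation}\label{eq:flow}
K(z)=K_k\quad\text{and}\quad\dot z=\beta^k\qquad\text{for some }k\in\{1,2,3,4\}.
\end{equation}
Conversely, the coefficients in \eqref{eq:betas} are positive. So any absolutely continuous path in $S$ from $0$ to $v$ satisfying \eqref{eq:flow} comes from a triple of cost $\gamma\cdot v$, and is optimal.

We now list these paths. Along such a path $z_4$ is nondecreasing. On the interval $[t_0,t_1]$ where $z_4=0$, the path moves out along axis $1$ with velocity $\beta^4$. Afterwards only $\beta^1,\beta^2,\beta^3$ occur. Near a later time at which $z_1>0=z_2=z_3$, only $\beta^2$ and $\beta^3$ occur, so $z_2$ is nonincreasing and $z_3$ is nondecreasing. The path must therefore arrive through $F_3$ and leave through $F_2$. If $z(t_1)\ne0$, it leaves through $F_2$ at time $t_1$ for the same reason. The other two axes are treated cyclically. Thus after $t_1$ the path crosses the faces in the cyclic order $F_2,F_1,F_3$, with no further choices.

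A full turn multiplies $z_1$ by a constant $\Lambda$, which is close to $(43/26)^3>1$. It increases $z_4$ by a constant $\mu>0$ times the new value of $z_1$. If $z(t_1)\ne0$, the path reaches $v$ after a finite number $n\ge0$ of turns, and
\[
h=h_n:=\mu\sum_{k=0}^{n-1}\Lambda^{-k}.
\]
If $z(t_1)=0$, it makes infinitely many turns, and $h=\lim h_n$. Each of these values is realized by exactly one such path, and the path for $h_n$ has $3n+1$ segments.

Finally, the set $\{h\ge0:I(1,0,0,h)=g(h)\}$ is countably infinite. It is not a finite union of points and intervals, so $I$ is not definable in an o-minimal structure.
\end{proof}

For $d>4$, extend $R$ and $\Gamma$ by identity blocks and $\theta$ by entries $-1$. The new data are stable, and their rate function at $(v,0)$ equals $I(v)$. So it is not definable in an o-minimal structure either.

\section{Conclusions}

In the octant, the classic spiral is the only path with infinitely many segments that is ever needed, and the rate function is determined by the ellipsoid $E$ and the three planes $\Pi_k$ through a finite computation. In dimension four, no finite list of path types suffices, and this failure survives perturbation of the data.

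We have not shown that seven is the least possible bound in Theorem \ref{thm:paths}; the example in \cite{dr} has five segments. All three theorems concern the variational problem. They describe the stationary distribution wherever the large deviations principle with rate $I$ holds, and we do not prove that principle here, in particular not for the data \eqref{eq:data}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
For stable data, Dupuis and Williams \cite{dw} construct a function $W$ on $S$ which is positively homogeneous of degree one, is positive and $C^2$ away from $0$, and, after multiplication by a constant, satisfies
\[
\nabla W\cdot\theta\le-3\ \text{ on }S\setminus\{0\},\qquad
\nabla W\cdot R_i\le-3\ \text{ on }F_i\setminus\{0\}.
\]
In particular $\theta\ne0$. The gradient is bounded by homogeneity, so the same inequalities hold with $-2$ for all nearby data. The completely-$\mathcal S$ condition is also open. For any triple with nearby data, almost everywhere on $\{z\ne0\}$,
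\[
\frac d{dt}W(z)\le-2+C_1\|\dot x-\theta\|\le-1+\tfrac14C_1^2\|\dot x-\theta\|^2 .
\]
The derivative vanishes almost everywhere on $\{z=0\}$. Integration gives
\begin{equation}\label{eq:lyap}
W(z(T))-W(z(0))+|\{t\le T:z(t)\ne0\}|\le C\cdot\text{cost}.
\end{equation}
This proves (a) and (c). Applied to fluid paths, it shows that nearby data are stable.

For (b), let $v\ne0$ and take a minimizing sequence of triples. Discard the part of each before its last visit to $0$. By \eqref{eq:lyap} the durations are bounded, and we may assume that they converge to some $T$. Extend the triples by constants. Their derivatives are bounded in $L^2$, so a subsequence converges uniformly, with derivatives converging weakly. If the limit has $z_i>0$ on a compact interval, then the approximating paths $y_i$ are eventually constant there. The limit is therefore a triple from $0$ to $v$ on $[0,T]$. By weak lower semicontinuity its cost is at most $I(v)$.
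\end{proof}

\end{document}
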